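\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\VO}{VO}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\EssCom}{EssCom}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
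\numberwithin{equation}{section}

\begin{document}
\title{\bf A Short Proof of the Characterizations of the Toeplitz Algebra on the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagger showed that the Toeplitz algebra on the Fock space $F^p_\alpha$, $1<p<\infty$, can be described by band-dominance, by two localization conditions, by continuity under the Weyl operators, and as an essential commutant. We give a short, self-contained proof of the whole theorem. The main step is a Baire category argument: an operator that essentially commutes with the Toeplitz operators whose symbols have vanishing oscillation is norm continuous under conjugation by Weyl operators. The proof needs no partitions of unity, limit operators or Hankel operators, and it quotes none of the earlier characterizations.
\end{abstract}

\section{Introduction}

The Toeplitz algebra is defined by generators, and the definition gives little help in recognizing its elements. For $p=2$, Xia \cite{Xia2015} identified it with the closure of the weakly localized operators, and Bauer and Fulsche \cite{BaFu} added the band-dominated operators to the picture. Xia \cite{Xia2018} also described it as an essential commutant, working on the Bergman space; the Fock space version is due to Wu and Zheng \cite{WuZhe}. For all $1<p<\infty$, Fulsche \cite{Fulsche} characterized the Toeplitz algebra on the Fock space by a continuity property, and Hagger \cite{Hagger} then proved that all these descriptions agree.

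The hardest part of Hagger's theorem is to show that essential commutation forces an operator into the Toeplitz algebra. In \cite{Hagger}, the operator is first shown to be band-dominated, using compactness of Hankel operators, two subsequence constructions, partitions of unity and an average over roots of unity. It is then approximated by sufficiently localized operators, these are shown to have Fulsche's continuity property, and Fulsche's theorem is applied. We go from essential commutation to the continuity property in a single step. This is possible because the Weyl operators near the identity are themselves Toeplitz operators, and their symbols are plane waves that oscillate very slowly. With this step in place, the other implications form a cycle of brief estimates.

We fix $n\in\N$, $\alpha>0$ and $p,q\in(1,\infty)$ with $\frac1p+\frac1q=1$. Write $B(z,r)$ for open balls in $\C^n$, $\one_E$ for indicator functions and $z\cdot\overline w=\sum_j z_j\overline{w_j}$. Put
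\[
\gamma(z):=\Big(\frac{\alpha}{\pi}\Big)^n e^{-\alpha|z|^2},\qquad
\ip{u}{v}:=\int_{\C^n}u(z)\overline{v(z)}\gamma(z)\dd z .
\]
The space $L^p_\alpha$ consists of the measurable functions $u$ with
\[
\norm{u}_p^p:=\Big(\frac{\alpha p}{2\pi}\Big)^n\int_{\C^n}\big|u(z)e^{-\frac\alpha2|z|^2}\big|^p\dd z<\infty,
\]
and the entire functions in it form the Fock space $F^p_\alpha$. The functions $K_w(z):=e^{\alpha z\cdot\overline w}$ are the reproducing kernels, and $k_w:=e^{-\frac\alpha2|w|^2}K_w$ has norm $1$ in every $F^p_\alpha$. The formula $(Pu)(w):=\ip{u}{K_w}$ defines a bounded projection of $L^p_\alpha$ onto $F^p_\alpha$. For $f\in L^\infty(\C^n)$, let $M_f$ be multiplication by $f$ on $L^p_\alpha$ and let $T_f:=PM_f|_{F^p_\alpha}$. The \emph{Toeplitz algebra} $\Tc^p$ is the norm closed algebra generated by these $T_f$. As usual, $\Lc(\cdot)$ and $\Kc(\cdot)$ stand for the bounded and the compact operators, and $[S,T]:=ST-TS$.

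Three classes of operators will be compared with $\Tc^p$. The \emph{propagation} of $S\in\Lc(L^p_\alpha)$ is the supremum of $\dist(E,E')$ over all measurable sets with $M_{\one_{E'}}SM_{\one_E}\neq0$. Let $\BDO^p$ be the norm closure of the operators of finite propagation. An operator $A\in\Lc(F^p_\alpha)$ is \emph{band-dominated}, written $A\in\Ac^p$, if $AP\in\BDO^p$. It is \emph{sufficiently localized} \cite{XiZhe}, written $A\in\Ac_{sl}$, if
\[
|\ip{Ak_z}{k_w}|\le C(1+|z-w|)^{-\beta}\qquad(z,w\in\C^n)
\]
for some $C>0$ and $\beta>2n$. It is \emph{weakly localized} \cite{IsMiWi}, written $A\in\Ac_{wl}$, if
\[
I_r(A):=\sup_{z\in\C^n}\int_{|w-z|\ge r}\big(|\ip{Ak_z}{k_w}|+|\ip{Ak_w}{k_z}|\big)\dd w
\]
is finite for $r=0$ and tends to $0$ as $r\to\infty$. Finally, $\VO_b(\C^n)$ is the space of bounded continuous functions $f$ for which
\[
\Osc_z(f):=\sup_{|w-z|\le1}|f(z)-f(w)|
\]
tends to $0$ as $|z|\to\infty$.

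Here is the result in short form. Theorem~\ref{thm:main} contains all eight equivalent conditions of \cite{Hagger}.

\begin{thm*}[Hagger]~
\begin{itemize}
\item[(i)] The sets $\Tc^p$, $\Ac^p$, $\overline{\Ac_{sl}}$ and $\overline{\Ac_{wl}}$ are equal.
\item[(ii)] $\Tc^p=\{A\in\Lc(F^p_\alpha):[T_f,A]\text{ is compact for every }f\in\VO_b(\C^n)\}$.
\end{itemize}
\end{thm*}

Our contribution is the direct proof of Theorem~\ref{thm:baire} and the arrangement of implications that it allows. Several of the ideas have earlier sources. Band-dominance is related to continuity under conjugation by plane waves in \cite[Theorem 2.1.6]{RaRoSi} and \cite{FuHa}. Essential commutation with slowly oscillating functions is related to almost commutation with functions of small Lipschitz constant in \cite{SpTi} and, on $L^p$-spaces, in \cite{LiWaZh}. Our category argument follows the pattern of Saks' proof of the Vitali--Hahn--Saks theorem \cite{Saks}; Braga and Farah \cite{BrFa} use Baire category to obtain uniformity in Roe algebras. Proposition~\ref{prop:approx} is Fulsche's theorem. We prove it by the convolution method of \cite{Werner,Fulsche}, in a form that requires only division by a Gaussian on a compact set of frequencies (compare \cite{WuZheFourier}). Lemma~\ref{lem:band} is a standard type of estimate for band operators, and the use of Schur's test for weakly localized operators comes from \cite{IsMiWi}.

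Section~\ref{sec:prelim} collects the elementary facts we need. Section~\ref{sec:comm} proves the two implications that involve essential commutation. Section~\ref{sec:char} closes the cycle and deduces the essential commutant and bicommutant of $\Tc^p$.

\section{Preliminaries}\label{sec:prelim}

We take only the following basic facts from the theory of Fock spaces (see \cite{JaPeRo} or \cite[Chapter 2]{Zhu}). The operator $P$ is a bounded projection onto $F^p_\alpha$, so $u(w)=\ip{u}{K_w}$ for $u\in F^p_\alpha$. It satisfies $\ip{Pu}{v}=\ip{u}{v}$ for $u\in L^p_\alpha$ and $v\in F^q_\alpha$. The pairing $\ip{\cdot}{\cdot}$ identifies the dual of $F^p_\alpha$ with $F^q_\alpha$, up to equivalence of norms. In particular, the kernels $K_w$ span a dense subspace, and every $A\in\Lc(F^p_\alpha)$ has an adjoint $A^*\in\Lc(F^q_\alpha)$.

\subsection{Toeplitz and Weyl operators}

The \emph{Weyl operators} $(W_zu)(w):=k_z(w)u(w-z)$ are isometries of $F^p_\alpha$. Direct substitution gives $W_zW_w=e^{-i\alpha\Imag(z\cdot\overline w)}W_{z+w}$ and $W_z^*=W_{-z}$. For $A\in\Lc(F^p_\alpha)$ put $\Psi_A(z):=W_{-z}AW_z$. Since $\Psi_A(z+\xi)=W_{-z}\Psi_A(\xi)W_z$, we have
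\begin{equation}\label{eq:shift}
\norm{\Psi_A(z+\xi)-\Psi_A(z)}=\norm{[W_\xi,A]}\qquad(z,\xi\in\C^n).
\end{equation}

The next lemma is well known. Part (d) goes back to Berger and Coburn \cite{BeCo}.

\begin{lem}\label{lem:basic}~
\begin{itemize}
\item[(a)] If $f_j\to f$ pointwise and $\sup_j\norm{f_j}_\infty<\infty$, then $T_{f_j}\to T_f$ strongly.
\item[(b)] $T_f$ is compact if $f$ is bounded and has compact support.
\item[(c)] $\Kc(F^p_\alpha)$ is separable in the operator norm.
\item[(d)] The plane wave $e_\xi(z):=e^{2i\alpha\Imag(z\cdot\overline\xi)}$ satisfies $T_{e_\xi}=e^{-\frac\alpha2|\xi|^2}W_\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is dominated convergence. For (b), a bounded sequence in $F^p_\alpha$ is locally uniformly bounded by the reproducing formula. By Montel's theorem, a subsequence converges uniformly on $\supp f$.

(c) As a closed subspace of an $L^p$-space over $\C^n$, the space $F^p_\alpha$ is separable and reflexive. Hence the product $\Omega$ of the closed unit balls of $F^p_\alpha$ and of its dual is compact and metrizable in the weak topologies. Sending a compact operator $S$ to the function $(u,\ell)\mapsto\ell(Su)$ embeds $\Kc(F^p_\alpha)$ isometrically into the separable space $C(\Omega)$.

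(d) Since $e_\xi=K_\xi\overline{K_{-\xi}}$, we have
\[
(T_{e_\xi}K_w)(z)=\ip{K_{w+\xi}}{K_{z-\xi}}=K_{w+\xi}(z-\xi)=e^{-\frac\alpha2|\xi|^2}(W_\xi K_w)(z).
\]
The identity extends to $F^p_\alpha$ by density.
\end{proof}

\subsection{The Berezin transform}

The Berezin transform of $A\in\Lc(F^p_\alpha)$ is the bounded continuous function $[\Bc(A)](w):=\ip{Ak_w}{k_w}$. It determines $A$. Indeed, if $\Bc(A)=0$, then the entire function $(z,w)\mapsto\ip{AK_{\overline z}}{K_w}$ vanishes where $z=\overline w$. It therefore vanishes identically, so $A$ annihilates all kernels.

We have $|k_w(z)|e^{-\frac\alpha2|z|^2}=e^{-\frac\alpha2|z-w|^2}$, and $W_zk_w$ is a unimodular multiple of $k_{w+z}$. These two facts give
\begin{equation}\label{eq:berezin}
\Bc(T_f)=\gamma*f,\qquad [\Bc(\Psi_A(z))](w)=[\Bc(A)](w+z).
\end{equation}
If $\Psi_A$ is norm continuous and $\varphi\in L^1(\C^n)$, we may form the Bochner integral $\varphi*A$ below, and \eqref{eq:berezin} yields its Berezin transform:
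\begin{equation}\label{eq:conv}
\varphi*A:=\int_{\C^n}\varphi(z)\Psi_A(-z)\dd z,\qquad \Bc(\varphi*A)=\varphi*\Bc(A).
\end{equation}

\subsection{Oscillation and finite propagation}

For a bounded continuous function $f$ put $\omega(f):=\sup_z\Osc_z(f)$. Cutting a segment into pieces of length at most $1$ shows that
\begin{equation}\label{eq:osc}
|f(z)-f(w)|\le(1+|z-w|)\,\omega(f).
\end{equation}
We use the cutoffs $\chi_r(z):=\min\{1,\max\{0,2-|z|/r\}\}$ for $r>0$. They have compact support, equal $1$ on $B(0,r)$ and satisfy $\omega(\chi_r)\le1/r$. Consequently
\begin{equation}\label{eq:cutoff}
\omega(\chi_rf)\le\omega(f)+\frac{\norm f_\infty}{r},\qquad
\omega\big((1-\chi_r)f\big)\le\sup_{|z|\ge r-1}\Osc_z(f)+\frac{\norm f_\infty}{r}.
\end{equation}
For $f\in\VO_b(\C^n)$ the last bound tends to $0$ as $r\to\infty$.

\begin{lem}\label{lem:band}
If $S\in\Lc(L^p_\alpha)$ has propagation less than $R$, then every bounded continuous $f$ satisfies
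\[
\norm{[M_f,S]}\le 4^{n/p}(2+4R)\norm S\,\omega(f).
\]
\end{lem}

\begin{proof}
For $x\in\C^n$, let $Q_x$ and $Q_x'$ denote multiplication by $\one_{B(x,R)}$ and $\one_{B(x,2R)}$, respectively. Then $Q_xS=Q_xSQ_x'$, so $Q_x[M_f,S]=Q_x[M_{f-f(x)},S]Q_x'$. By \eqref{eq:osc}, $|f-f(x)|\le(1+2R)\omega(f)$ on $B(x,2R)$. Hence
\[
\norm{Q_x[M_f,S]u}_p\le(2+4R)\norm S\,\omega(f)\norm{Q_x'u}_p\qquad(u\in L^p_\alpha).
\]
Raise this to the power $p$ and integrate over $x$. By Fubini's theorem the cutoffs are replaced by the volumes of $B(0,R)$ and $B(0,2R)$, and the second volume is $4^n$ times the first.
\end{proof}

\section{Essential Commutants}\label{sec:comm}

We begin with the easier direction.

\begin{prop}\label{prop:commute}
For $A\in\Ac^p$ and $f\in\VO_b(\C^n)$, the commutator $[T_f,A]$ is compact.
\end{prop}

\begin{proof}
Put $f_r:=(1-\chi_r)f$. By \eqref{eq:cutoff} and Lemma~\ref{lem:band}, $\norm{[M_{f_r},S]}\to0$ as $r\to\infty$ whenever $S$ has finite propagation. Since $\norm{f_r}_\infty\le\norm f_\infty$, this extends to all $S\in\BDO^p$, and in particular to $S=AP$. Therefore
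\[
[T_f,A]-[T_{\chi_rf},A]=P[M_{f_r},AP]\big|_{F^p_\alpha}\longrightarrow0
\]
in norm. Each $[T_{\chi_rf},A]$ is compact by Lemma~\ref{lem:basic}(b).
\end{proof}

We now come to the main step. For $\xi\ne0$ the plane wave $e_\xi$ is not in $\VO_b(\C^n)$, but its cutoffs are. Baire's theorem will give a commutator bound that holds for all large cutoffs at once.

\begin{thm}\label{thm:baire}
Suppose that $A\in\Lc(F^p_\alpha)$ commutes modulo compact operators with every $T_f$, $f\in\VO_b(\C^n)$. Then $\norm{[W_\xi,A]}\to0$ as $\xi\to0$.
\end{thm}

\begin{proof}
Write $D(f):=[T_f,A]$ and consider the metric space
\[
X:=\{f\in\VO_b(\C^n):\norm f_\infty\le1\},\qquad d(f,g):=|f(0)-g(0)|+\omega(f-g).
\]
By \eqref{eq:osc}, $|f(z)-g(z)|\le(1+|z|)\,d(f,g)$. A Cauchy sequence $(f_j)$ in $X$ therefore converges locally uniformly to a continuous function $f$ with $|f|\le1$. Moreover $\omega(f_j-f)\le\liminf_k\omega(f_j-f_k)\to0$ as $j\to\infty$, and $\Osc_z(f)\le\Osc_z(f_j)+\omega(f_j-f)$ shows that $f\in X$. Thus $X$ is complete. For $f\in X$, \eqref{eq:cutoff} gives $(1-\frac1r)\chi_rf\to f$ in $X$ as $r\to\infty$. So the compactly supported functions $h\in X$ with $\norm h_\infty<1$ are dense.

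Fix $\varepsilon>0$. By Lemma~\ref{lem:basic}(c) there is a dense sequence $(S_j)$ in $\Kc(F^p_\alpha)$. By hypothesis, the sets
\[
X_j:=\{f\in X:\norm{D(f)-S_j}\le\varepsilon\}
\]
cover $X$. They are closed, because $D$ is strongly continuous on $X$ by Lemma~\ref{lem:basic}(a) and closed norm balls are strongly closed. By Baire's theorem some $X_j$ has an interior point $h$, which we may take to be compactly supported with $\norm h_\infty<1$. Hence there is a $\delta>0$ such that
\begin{equation}\label{eq:ball}
\norm{D(f-h)}\le2\varepsilon\qquad\text{for all }f\in X\text{ with }d(f,h)<2\delta.
\end{equation}

Now put $g_\xi:=\frac12(e_\xi-1)$. Then
\[
|g_\xi|\le1,\qquad \omega(g_\xi)\le\alpha|\xi|,\qquad |g_\xi(z)|\le\alpha|\xi||z|.
\]
For all sufficiently small $\xi$ we thus have $\omega(g_\xi)<\delta$, and $|g_\xi|\le1-\norm h_\infty$ on $\supp h$. Fix such a $\xi$ and let $r>1/\delta$. The function $f:=h+\chi_rg_\xi$ is continuous, compactly supported and bounded by $1$, so it belongs to $X$. By \eqref{eq:cutoff}, $d(f,h)=\omega(\chi_rg_\xi)<2\delta$. Therefore \eqref{eq:ball} gives $\norm{D(\chi_rg_\xi)}\le2\varepsilon$. Letting $r\to\infty$ and using Lemma~\ref{lem:basic}(a) and (d), we obtain
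\[
\tfrac12e^{-\frac\alpha2|\xi|^2}\norm{[W_\xi,A]}=\norm{D(g_\xi)}\le2\varepsilon .
\]
So $\limsup_{\xi\to0}\norm{[W_\xi,A]}\le4\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Characterizations of the Toeplitz algebra}\label{sec:char}

It remains to pass from continuity of $\Psi_A$ to approximation by Toeplitz operators. Let $\BUC(\C^n)$ be the space of bounded uniformly continuous functions.

\begin{prop}[Fulsche]\label{prop:approx}
If $\Psi_A$ is norm continuous, then $A$ is a norm limit of Toeplitz operators with symbols in $\BUC(\C^n)$.
\end{prop}

\begin{proof}
Choose a Schwartz function $\varphi$ on $\C^n\cong\mathbb R^{2n}$ with integral $1$ and compactly supported Fourier transform. For $t>0$ put $\varphi_t(z):=t^{-2n}\varphi(z/t)$. By dominated convergence,
\[
\norm{\varphi_t*A-A}\le\int_{\C^n}|\varphi(z)|\,\norm{\Psi_A(-tz)-A}\dd z\longrightarrow0\qquad(t\to0).
\]
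The Fourier transform $\widehat\gamma$ is a Gaussian, so $\widehat{\varphi_t}/\widehat\gamma$ is smooth with compact support. Hence $\varphi_t=\gamma*\psi_t$ for a Schwartz function $\psi_t$. The function $f_t:=\psi_t*\Bc(A)$ is the convolution of an integrable and a bounded function, so it lies in $\BUC(\C^n)$. By \eqref{eq:berezin} and \eqref{eq:conv},
\[
\Bc(T_{f_t})=\gamma*\psi_t*\Bc(A)=\Bc(\varphi_t*A).
\]
Since $\Bc$ is injective, $\varphi_t*A=T_{f_t}$.
\end{proof}

\begin{thm}\label{thm:main}
For $A\in\Lc(F^p_\alpha)$, each of the conditions below implies all the others.
\begin{itemize}
\item[(a)] $A$ is a norm limit of operators $T_f$ with $f\in\BUC(\C^n)$.
\item[(b)] $A$ is a norm limit of operators $T_f$ with $f\in L^\infty(\C^n)$.
\item[(c)] $A\in\Tc^p$.
\item[(d)] $A\in\Ac^p$.
\item[(e)] $A\in\overline{\Ac_{sl}}$.
\item[(f)] $A\in\overline{\Ac_{wl}}$.
\item[(g)] $\Psi_A\colon\C^n\to\Lc(F^p_\alpha)$ is uniformly norm continuous.
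\item[(h)] $[T_f,A]\in\Kc(F^p_\alpha)$ for every $f\in\VO_b(\C^n)$.
\end{itemize}
\end{thm}

\begin{proof}
We first prove the cycle
\[
\text{(a)}\Rightarrow\text{(b)}\Rightarrow\text{(e)}\Rightarrow\text{(f)}\Rightarrow\text{(d)}\Rightarrow\text{(h)}\Rightarrow\text{(g)}\Rightarrow\text{(a)}.
\]
The first implication is trivial.

(b) $\Rightarrow$ (e): Every $T_f$ is sufficiently localized, because
\[
|\ip{T_fk_z}{k_w}|\le\norm f_\infty\Big(\frac\alpha\pi\Big)^n\int_{\C^n}e^{-\frac\alpha2(|x-z|^2+|x-w|^2)}\dd x=\norm f_\infty e^{-\frac\alpha4|z-w|^2}.
\]

(e) $\Rightarrow$ (f): The function $(1+|z|)^{-\beta}$ is integrable over $\C^n$ for $\beta>2n$, so $\Ac_{sl}\subseteq\Ac_{wl}$.

(f) $\Rightarrow$ (d): Since $\Ac^p$ is closed, we may assume $A\in\Ac_{wl}$. For $u\in L^p_\alpha$ we have $(APu)(w)=\ip{u}{A^*K_w}$, and $\overline{(A^*K_w)(z)}=\ip{AK_z}{K_w}$. Thus
\[
(APu)(w)e^{-\frac\alpha2|w|^2}=\Big(\frac\alpha\pi\Big)^n\int_{\C^n}\ip{Ak_z}{k_w}\,u(z)e^{-\frac\alpha2|z|^2}\dd z .
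\]
Split the integral into the regions $|z-w|<r$ and $|z-w|\ge r$. By Schur's test, an integral operator on $L^p(\C^n)$ has norm at most $M$ if the integrals of the modulus of its kernel in each variable are bounded by $M$. So the second region contributes an operator of norm at most $(\alpha/\pi)^nI_r(A)$, which tends to $0$ as $r\to\infty$. The first region contributes a bounded operator of propagation at most $r$. Hence $AP\in\BDO^p$.

(d) $\Rightarrow$ (h) is Proposition~\ref{prop:commute}, (h) $\Rightarrow$ (g) is Theorem~\ref{thm:baire} together with \eqref{eq:shift}, and (g) $\Rightarrow$ (a) is Proposition~\ref{prop:approx}.

Finally, (b) implies (c) by definition. The operators satisfying (h) form a closed algebra, and by the cycle it contains every Toeplitz operator with bounded symbol. So (c) implies (h).
\end{proof}

The essential commutant and bicommutant of $\Tc^p$, also determined in \cite{Hagger}, now follow without limit operators. For $\mathcal S\subseteq\Lc(F^p_\alpha)$, let $\EssCom(\mathcal S)$ be the set of operators that commute with every element of $\mathcal S$ modulo compact operators.

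\begin{cor}
$\EssCom(\Tc^p)=\{T_f:f\in\VO_b(\C^n)\}+\Kc(F^p_\alpha)$ and $\EssCom(\EssCom(\Tc^p))=\Tc^p$.
\end{cor}

\begin{proof}
The equivalence of (c) and (h) gives the second equality, as well as the inclusion $\supseteq$ in the first. Let $A\in\EssCom(\Tc^p)$. Then $A$ satisfies (h), so $\Psi_A$ is norm continuous. By Lemma~\ref{lem:basic}(d), $\Psi_A(z)-A=W_{-z}[A,W_z]$ is compact for every $z$. The operators $T_{\Bc(A)}$ and $\gamma*A$ have the same Berezin transform, so
\[
T_{\Bc(A)}-A=\int_{\C^n}\gamma(z)\big(\Psi_A(-z)-A\big)\dd z\in\Kc(F^p_\alpha).
\]
It remains to see that $\Bc(A)\in\VO_b(\C^n)$. As $|w|\to\infty$, the unit vectors $k_w$ tend to $0$ pointwise and hence weakly. The set $\{\Psi_A(z)-A:|z|\le1\}$ is a norm compact set of compact operators. Therefore, by \eqref{eq:berezin},
\[
\Osc_w(\Bc(A))=\sup_{|z|\le1}\big|\ip{(\Psi_A(z)-A)k_w}{k_w}\big|\longrightarrow0\qquad(|w|\to\infty).\qedhere
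\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaFu} W.~Bauer and R.~Fulsche, \emph{Berger--Coburn theorem, localized operators, and the Toeplitz algebra}, Oper. Theory Adv. Appl. 279 (2020), 53--77.

\bibitem{BeCo} C.~A.~Berger and L.~A.~Coburn, \emph{Toeplitz operators on the Segal--Bargmann space}, Trans. Amer. Math. Soc. 301 (1987), 813--829.

\bibitem{BrFa} B.~M.~Braga and I.~Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. 374 (2021), 1007--1040.

\bibitem{Fulsche} R.~Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, J. Funct. Anal. 279 (2020), 108661.

\bibitem{FuHa} R.~Fulsche and R.~Hagger, \emph{Band-dominated and Fourier-band-dominated operators on locally compact abelian groups}, arXiv:2504.17442.

\bibitem{Hagger} R.~Hagger, \emph{Essential commutants and characterizations of the Toeplitz algebra}, J. Operator Theory 86 (2021), 125--143; arXiv:2002.02344.

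\bibitem{IsMiWi} J.~Isralowitz, M.~Mitkovski and B.~D.~Wick, \emph{Localization and compactness in Bergman and Fock spaces}, Indiana Univ. Math. J. 64 (2015), 1553--1573.

\bibitem{JaPeRo} S.~Janson, J.~Peetre and R.~Rochberg, \emph{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana 3 (1987), 61--138.

\bibitem{LiWaZh} K.~Li, Z.~Wang and J.~Zhang, \emph{A quasi-local characterisation of $L^p$-Roe algebras}, arXiv:1808.08593.

\bibitem{RaRoSi} V.~Rabinovich, S.~Roch and B.~Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, Basel, 2004.

\bibitem{Saks} S.~Saks, \emph{Addition to the note on some functionals}, Trans. Amer. Math. Soc. 35 (1933), 965--970.

\bibitem{SpTi} J.~\v{S}pakula and A.~Tikuisis, \emph{Relative commutant pictures of Roe algebras}, arXiv:1707.04552.

\bibitem{Werner} R.~Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. 25 (1984), 1404--1411.

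\bibitem{WuZhe} S.~Wu and D.~Zheng, \emph{Toeplitz algebra on the Fock space}, arXiv:1907.00889.

\bibitem{WuZheFourier} S.~Wu and D.~Zheng, \emph{Toeplitz operators on the Fock space via the Fourier transform}, arXiv:2103.03458.

\bibitem{Xia2015} J.~Xia, \emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. 269 (2015), 781--814.

\bibitem{Xia2018} J.~Xia, \emph{A double commutant relation in the Calkin algebra on the Bergman space}, J. Funct. Anal. 274 (2018), 1631--1656.

\bibitem{XiZhe} J.~Xia and D.~Zheng, \emph{Localization and Berezin transform on the Fock space}, J. Funct. Anal. 264 (2013), 97--117.

\bibitem{Zhu} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, New York, 2012.

\end{thebibliography}

\end{document}
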